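\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\erfc}{erfc}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
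\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title[Sharp asymptotics for the generator of a test configuration]{Sharp asymptotics for the generator of a test configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We pinch the generator of a test configuration between the Toeplitz operator and the Kostant--Souriau operator of the tangent to its weak geodesic ray. This gives the optimal rate of convergence in every Schatten norm, and the optimal error in Hisamoto's moment convergence for the projection to vector fields, with no equivariance assumption. We also find the limit law of the fluctuation of the weights at every point of the manifold. As an application, partial Bergman kernels have error-function asymptotics at regular edge points, in any dimension and without symmetry.
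\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an $n$-dimensional polarized manifold $(X,L)$ and a smooth fiber metric $e^{-\phi}$ with curvature $\omega=dd^c\phi>0$. We put $dV=\omega^n/n!$ and $V=\int_XdV$, and give $H_k=H^0(X,L^{\otimes k})$, of dimension $N_k$, its $L^2$-norm. A test configuration $(\cX,\cL)$ has two kinds of tangent vector at $\phi$. The analytic one is the initial speed $u=\dot\phi^0$ of the associated weak geodesic ray. The algebraic one is the generator $A_k$ of the $\C^*$-action on $H^0(\cX_0,\cL_0^{\otimes k})$, which, following \cite{Don05}, we regard as a Hermitian operator on $H_k$. If $\{s_i\}$ is an orthonormal eigenbasis with eigenvalues $\lambda_i$, the ray is the limit of the Bergman rays $\phi_k^t=k^{-1}\log\sum e^{t\lambda_i}\abs{s_i}^2$ of \cite{PS07}.

Hisamoto \cite{His12} proved that the spectral measure of $A_k/k$ converges to $u_*(dV/V)$. In \cite{His16} he considered normal test configurations equivariant for a torus, together with Sz\'ekelyhidi's projection $P_k$ to the generators of the torus \cite{Sze06}. He showed that
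\begin{equation}\label{his}
\lim_{k\to\infty}\frac{\Tr P_k(A_k)^p}{k^pN_k}=\frac1V\int_XP(u)^p\,dV\qquad(p=1,2,\dots),
\end{equation}
where $P$ is the $L^2$-projection to the normalized Hamilton functions. The strongest later result we know is due to Finski \cite{Fin24}. Let $T_k(f)$ be the Toeplitz operator with symbol $f$, and let $\norm{B}_p=(N_k^{-1}\Tr\abs{B}^p)^{1/p}$. Finski shows that $\norm{A_k/k-T_k(u)}_p\to0$, with $p=\infty$ for test configurations and with $p<\infty$ for all bounded multiplicative filtrations. He deduces the convergence of Bergman kernels weighted by a continuous function of $A_k/k$. These statements have no rate, and they do not cover partial Bergman kernels, whose weight is discontinuous.

In this paper we find the exact size of the error and the local law of the fluctuations. We work with \emph{filtrations of valuative type} (Definition \ref{valuative}). They include all test configurations, normal or not, and the order of vanishing along any subvariety. Write $\Delta f=\operatorname{tr}_\omega dd^cf$, and let $S$ be the scalar curvature, with mean $\bar S$.

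\begin{thmA}
For a filtration of valuative type the function $u$ is semiconcave, and there is a constant $C$ such that for all large $k$
\begin{equation}\label{pinch}
T_k(ku)-C\ \leq\ A_k\ \leq\ T_k(ku-\Delta u).
\end{equation}
For every $1\leq p\leq\infty$ we have
\begin{equation}\label{rate}
\norm{A_k/k-T_k(u)}_p+\norm{\dot\phi_k^0-u}_{L^p}\leq Ck^{-\frac12-\frac1{2p}},
\end{equation}
and for no $p$ can the exponent be improved. For a test configuration, moreover,
\begin{equation}\label{DF}
\lim_{k\to\infty}\norm{T_k(ku-\Delta u)-A_k}_1=\frac12\Big(\DF(\cX,\cL)+\frac1V\int_Xu\,(S-\bar S)\,dV\Big).
\end{equation}
\end{thmA}

The operator $Q_k(f):=T_k(kf-\Delta f)$ is the Kostant--Souriau quantization of $f$. Thus at a constant scalar curvature metric the Donaldson--Futaki invariant is twice the asymptotic trace distance from $A_k$ to $Q_k(u)$.

We return to the projection. Let $\cV$ be any finite dimensional space of smooth real functions of mean zero, and let $P$ be the $L^2$-projection to $\cV$. Let $P_k$ be the projection, for the trace form, to $\{Q_k(h)^0:h\in\cV\}$, where $B^0$ denotes the trace-free part of $B$. When $\cV$ consists of the Hamilton functions of a torus, these are the projections in \eqref{his}. Put $P_k^\bot(A_k)=A_k^0-P_k(A_k)$ and $P^\bot(u)=u-\bar u-P(u)$, where $\bar u$ is the mean of $u$.

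\begin{thmB}
For a filtration of valuative type, $\norm{P_k(A_k)/k-T_k(P(u))}_\infty\leq C/k$. If $\chi\colon\R\to\R$ is a difference of convex functions, then
\[
\frac1{N_k}\Tr\chi\Big(\frac{P_k(A_k)}k\Big)=\frac1V\int_X\chi(P(u))\,dV+O(k^{-1}),
\]
and the same holds with $P_k^\bot$ and $P^\bot$ in place of $P_k$ and $P$. The order $k^{-1}$ of this remainder is optimal.
\end{thmB}

Taking $\chi(x)=x^p$ gives \eqref{his} with the optimal error and without equivariance. Taking $\chi(x)=\abs x^p$ does the same for the reduced norms of \cite{His16}, for every real $p\geq1$.

Next we localize the weight distribution. Fix $o\in X$ and coordinates $z$ centered at $o$ with $\omega(o)=dd^c\abs z^2$. Since $u$ is semiconcave, it has a directional derivative
\[
\ell(z)=\lim_{\e\downarrow0}\e^{-1}(u(\e z)-u(0)),
\]
which is concave and positively homogeneous. Let $\gamma$ be the random vector in $\C^n$ with density $(2/\pi)^ne^{-2\abs z^2}$. Put $\abs{s}^2_{k\phi}=\abs s^2e^{-k\phi}$ and $\rho_k=\sum\abs{s_i}^2_{k\phi}$.

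\begin{thmC}
For a filtration of valuative type, every $o\in X$ and every sequence $z_k\to z$ in $\C^n$, the probability measures
\[
\sum_i\frac{\abs{s_i}^2_{k\phi}}{\rho_k}\Big(\frac{z_k}{\sqrt k}\Big)\,\delta_{(\lambda_i-ku(o))/\sqrt k}
\]
converge weakly to the law of $\ell(z+\gamma)$. In particular, if $u$ is differentiable at $o$, as it is almost everywhere, the limit is normal with mean $du_o(z)$ and variance $\abs{\partial u(o)}^2_\omega$.
\end{thmC}

The partial Bergman function of level $\lambda$ is $\rho_k^\lambda=\sum_{\lambda_i\geq k\lambda}\abs{s_i}^2_{k\phi}$, and its allowed region is $D_\lambda=\{u\geq\lambda\}$. We call $o$ a \emph{regular edge point} if the dilations of $D_\lambda$ about $o$ converge in $L^1_{\mathrm{loc}}$ to a half-space. After a unitary change of coordinates this half-space is $\{\Re z_1\geq0\}$. The condition holds wherever $D_\lambda$ is a domain with $C^1$ boundary.

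\begin{thmD}
For a filtration of valuative type, let $o$ be a regular edge point of $D_\lambda$. Assume that for some $m$ a section in $H_m$ of weight $>m\lambda$ does not vanish at $o$. Then, locally uniformly in $z\in\C^n$,
\[
\frac{\rho_k^\lambda}{\rho_k}\Big(\frac z{\sqrt k}\Big)\longrightarrow\frac12\erfc(-\sqrt2\Re z_1).
\]
The same holds if the $L^2$-norm is defined by any other smooth volume form, and if the threshold $k\lambda$ is changed by $o(\sqrt k)$.
\end{thmD}

For sections vanishing along a divisor this was known under an $S^1$-symmetry \cite{RS17,ZZ19a}, and in dimension one \cite{HW20,HW21,CW25}. The removal of the symmetry is raised in \cite{Sun20}. Spectral subspaces of Toeplitz operators with smooth symbols are treated in \cite{ZZ19b}. For polynomial Bergman kernels on $\C^n$ the error-function limit was conjectured by Molag \cite{Mol26}, who proved it for product and radial potentials. Example \ref{poly} gives it for $C^\infty$ strictly plurisubharmonic potentials.

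Several ideas below are borrowed. The lower bound in \eqref{pinch} is a version for rays of Berndtsson's argument for segments \cite{Bern09c}. The upper bound rests on the negativity of the $L^2$-norm taken with the varying Monge--Amp\`ere measure, which for smooth strictly positive metrics is \cite[Theorem 3.1]{Bern09b}. Our interior regularity estimate combines the translation argument of \cite{BT76}, applied on the total space as in \cite{Berm09}, with a Kiselman transform as in \cite{BD12}. For test configurations that estimate is known \cite{CTW18}. Rescaling to the Fock space is the usual method in dimension one \cite{AKM19,CW25}. The proof of Theorem D adapts the directional monotonicity argument for the obstacle problem \cite[Chapter 4]{PSU12}.

We also point out two limits of the results. Our class of filtrations is smaller than Finski's; Example \ref{norate} shows that no rate holds in his class. And we determine only the total mass \eqref{DF} of the positive operator $Q_k(u)-A_k$, not its limit distribution on $X$.

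\section{Preliminary materials}

We use $dd^c=\sqrt{-1}\partial\bar\partial$. The integer $k$ is large and runs over a fixed infinite set. Constants $C,c>0$ may change from line to line, and depend on $k$ only when this is indicated.

\subsection{Toeplitz operators, Hamilton functions}

For a real distribution $f$, the operator $T_k(f)$ is defined by $\inn{T_k(f)s,s}=\int_Xf\abs s^2_{k\phi}dV$. Let $e_x\in H_k$ be a unit vector orthogonal to the sections vanishing at $x$. Then $\Tr B=\int_X\inn{Be_x,e_x}\rho_k\,dV$. The Berezin transform $\cB_kf(x)=\inn{T_k(f)e_x,e_x}$ is a Markov operator, symmetric for $\rho_kdV$. We use two standard expansions \cite[\S4.1, \S7.2]{MM07}:
\begin{equation}\label{TYZ}
\rho_k=\Big(\frac k{2\pi}\Big)^n\Big(1+\frac S{2k}+O(k^{-2})\Big)\ \text{ in }C^2,\qquad\norm{\cB_kf-f}_{L^\infty}=O(k^{-1})\ \text{ for }f\in C^\infty.
\end{equation}
By the Banach--Steinhaus theorem the second is uniform on bounded subsets of $C^\infty$.

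In a chart put $\delta_af(z)=\frac12(f(z+a)+f(z-a))-f(z)$. A bounded function is \emph{semiconcave} if locally $\delta_af\leq C\abs a^2$. A uniformly bounded and uniformly semiconcave family is uniformly Lipschitz.

\begin{lem}\label{berezin}
If $f$ is semiconcave, then $\norm{\cB_kf-f}_{L^\infty}\leq Ck^{-1/2}$ and $\norm{\cB_kf-f}_{L^1}\leq Ck^{-1}$.
\end{lem}
\begin{proof}
At each $x$ the function $f$ is touched from above by a smooth function taken from a bounded subset of $C^\infty$. Hence $\cB_kf\leq f+C/k$. Since $\int(\cB_kf-f)\rho_kdV=0$, the $L^1$ bound follows. In the same way $\cB_k(d(x,\cdot)^2)(x)\leq C/k$. As $f$ is Lipschitz, the Cauchy--Schwarz inequality gives the $L^\infty$ bound.
\end{proof}

Suppose that $\omega$ is invariant under the compact part of a torus in $\mathrm{Aut}^0(X,L)$, and that $h$ is one of its real Hamilton functions. Up to a scalar, the corresponding generator on $H_k$ is $kh+\nabla_{\operatorname{grad}^{1,0}h}$, and integration by parts shows that this is $Q_k(h)$ \cite{Tuy87}. For an equivariant test configuration it commutes with $A_k$ and induces the generator on the central fiber. So our $P_k(A_k)$ agrees with that of \cite{His16}.

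\subsection{Test configurations and filtrations}

A \emph{monomial valuation} $v$ is given by the following data:
\begin{itemize}
\item a birational morphism $\pi\colon Y\to X$ with $Y$ smooth and projective;
\item coordinates $z$ on $Y$ and a frame of $\pi^*L$, defined near the polydisc $\{\abs{z_i}\leq4\}$, in which the Jacobian of $\pi$ is a monomial $z^\beta$ times a unit;
\item a vector $b\in\R^n_{\geq0}$.
\end{itemize}
For $s\in H_k$ with $\pi^*s=\sum s_\alpha z^\alpha$ we set $v(s)=\min\{b\cdot\alpha:s_\alpha\neq0\}$. The trivial valuation and all divisorial valuations are of this form. We also put
\[
U(t,r)=\pi\big(\{\abs{z_i}^2\leq r^2e^{-b_it}\text{ for all }i\}\big),\qquad U(t)=U(t,1).
\]

Given decreasing filtrations $F^\lambda H_k$, the weight of a section $s\neq0$ is $w_k(s)=\max\{\lambda:s\in F^\lambda H_k\}$. The \emph{generator} $A_k$ is the Hermitian operator whose spectral subspace for $[\lambda,\infty)$ is $F^\lambda H_k$.

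\begin{dfn}\label{valuative}
The filtration is of \emph{valuative type} if there are finitely many monomial valuations $v_j$, real numbers $c_j$ and a constant $C_0$ such that for all $k$ and all $s\neq0$
\[
-C_0\leq w_k(s)-\min_j\,(v_j(s)+kc_j)\leq0.
\]
\end{dfn}

For a normal test configuration and sufficiently divisible $k$, the weight $w_k$ is the integer part of such a minimum, with each $v_j$ trivial or divisorial \cite[\S5]{BHJ17}. An arbitrary test configuration is also of valuative type. Indeed, a fixed power of the coordinate on $\C$ multiplies the structure sheaf of the normalization into $\cO_\cX$, so the weights drop by a bounded amount. We normalize the Donaldson--Futaki invariant by
\[
\frac{\Tr A_k}{kN_k}=F_0-\frac{\DF(\cX,\cL)}{2k}+O(k^{-2}).
\]
Adding the same constant $c$ to all $c_j$ adds $kc$ to $A_k$ and $c$ to $u$. So from now on we assume $\min c_j=0$.

\subsection{Associated weak geodesic ray}

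Write $t=\Re\tau$. Let $\cS$ be the set of functions $h(x,t)=h_t(x)$ which are $\omega$-psh on $X\times\{\Re\tau>0\}$ and satisfy
\[
\limsup_{t\to0}\,\sup_Xh_t\leq0,\qquad\sup_{U_j(t)}h_t\leq c_jt+O(1)\quad\text{as $t\to\infty$, for every }j.
\]
Let $g$ be the upper semicontinuous regularization of $\sup\cS$, and put $\Phi=\phi^t=\phi+g_t$. For a test configuration this is the ray of \cite{PS07}; see Remark \ref{PS}.

\begin{lem}\label{apriori}
We have $g\in\cS$, $0\leq g_t\leq\Lambda t$ for some $\Lambda$, and $g_t\leq c_jt+C$ on $U_j(t,2)$.
\end{lem}
\begin{proof}
Let $h\in\cS$. The supremum $M(t,\varrho)$ of $\pi_j^*(\phi+h_t)$ over $\{\log\abs{z_i}^2\leq\varrho_i\}$ is convex in $(t,\varrho)$. Its slope at infinity in the direction $(1,-b_j)$ does not depend on the base point, so it is at most $c_j$. Hence $h_t\leq c_jt+C$ on $U_j(t,3)$, with $C$ independent of $h$.

The volume of $U_j(t)$ is at least $ce^{-Ct}$. Skoda's uniform estimate $\int_Xe^{-c(h_t-\sup h_t)}dV\leq C$ therefore gives $\sup h_t\leq\Lambda t+C$. By convexity in $t$ we get $\sup h_t\leq\Lambda t$. These bounds pass to $g$, and $g\geq0$ because $0\in\cS$.
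\end{proof}

If we enlarge $g$ on a small ball, keeping it $\omega$-psh, and take the supremum over translations in $\Im\tau$, we get an element of $\cS$. So $\Phi$ is maximal, that is, $(dd^c\Phi)^{n+1}=0$ \cite{BT76}. The function $g$ is convex in $t$, and we set $u=\lim_{t\downarrow0}g_t/t$.

If $s\in H_k$ and $\sup\abs s_{k\phi}=1$, then $k^{-1}(\log\abs s^2_{k\phi}+tw_k(s))$ belongs to $\cS$. Thus for every $s\neq0$
\begin{equation}\label{sections}
e^{tw_k(s)}\abs s^2e^{-k\phi^t}\leq\sup_X\abs s^2_{k\phi}.
\end{equation}

\subsection{Semiconcavity of the tangent vector}

\begin{prop}\label{regularity}
\begin{itemize}
\item[$(i)$] For each $t_1$, the functions $g_t$ with $t\leq t_1$ are uniformly semiconcave. In particular $g$ is continuous.
\item[$(ii)$] The functions $g_t/t$ with $0<t\leq1$ are uniformly semiconcave, and so is $u$.
\item[$(iii)$] For $t\leq1$ we have $tu\leq g_t\leq tu+Ct^2$.
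\end{itemize}
\end{prop}
\begin{proof}
$(i)$ For $y\in L^{-1}\setminus\{0\}$ over $x$ put $G(y,t)=\log\abs y^2+g(x,t)$. This function is psh in $(y,\tau)$. Choose $m\geq1$ so that the twist by $L^{\otimes m}$ of the Atiyah bundle of $L$ is globally generated. Its sections are holomorphic vector fields $\xi$ on $L^{-1}$ which span the tangent spaces off the zero section. Their flows satisfy $e^{\zeta\xi}(\kappa y)=\kappa\,e^{\zeta\kappa^m\xi}(y)$.

Fix $\xi$ in the unit ball of this finite dimensional space. All estimates will be uniform in $\xi$. For small $r$ and a unit vector $y$ over $x$ put
\[
W(x,t,r)=\max_{\abs\zeta=r}\tfrac12\big(G(e^{\zeta\xi}y,t)+G(e^{-\zeta\xi}y,t)\big).
\]
By subharmonicity in $\zeta$, the function $W$ increases with $r$ and $W\geq g$.

Let $N$ be large and $\delta$ small. On $\{\abs y<1\}$ the function $\log\abs y^2+W(x,t,\delta e^{-Nt}\abs y^m)$ is psh in $(y,\tau)$. Indeed, it is the maximum over $\theta$ of the average of the two functions $G(e^{\pm\zeta\xi}y,t)$ with $\zeta=\delta e^{\sqrt{-1}\theta-N\tau}$. Replace $y$ by $\kappa y$, subtract $(1+\delta^2)\log\abs\kappa^2$, and take the infimum over $0<\abs{\kappa y}<1$. Kiselman's minimum principle \cite{Kis78} shows that
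\[
h(x,t)=\inf_{0<\sigma<1}\big(W(x,t,\delta e^{-Nt}\sigma^m)-\delta^2\log\sigma^2\big)
\]
is $(1+\delta^2)\omega$-psh.

Letting $\sigma\to1$, we see that $h(x,t)$ is at most $C\delta^2$ plus the supremum of $g_t$ on the ball of radius $C\delta e^{-Nt}$ about $x$. In particular $h\leq\Lambda t+C\delta^2$. Now let $x=\pi_j(z)$ with $\abs{z_i}^2=e^{-b_{j,i}t}$ for all $i$. On the polydisc $\{\abs{z_i'-z_i}\leq\abs{z_i}/2\}$ we have $\norm{(d\pi_j)^{-1}}\leq Ce^{Ct}$, because the Jacobian is a monomial times a unit. So for $N$ large and $\delta$ small, paths from $x$ of length $C\delta e^{-Nt}$ lift to this polydisc, and the ball lies in $U_j(t,2)$. Hence $h(x,t)\leq c_jt+C$. By the maximum principle on the polydisc, such a bound holds on all of $U_j(t)$.

It follows that $(h-C\delta^2)/(1+\delta^2)\in\cS$. Thus $h\leq g+C\delta^2$ for $t\leq t_1$, where $C$ now depends on $t_1$. As $W\geq g$, any $\sigma$ which realizes the infimum up to $\delta^2$ is bounded below by a positive constant. By monotonicity, $W(x,t,r)\leq g(x,t)+Cr^2$ for all small $r$.

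Therefore $r\mapsto G(e^{r\xi}y,t)-Cr^2$ is bounded and locally midpoint concave for small real $r$. So it is concave and uniformly Lipschitz. Since $\xi\mapsto e^\xi y$ is a submersion at $0$, the function $G$ is uniformly Lipschitz in $y$ near the unit circle bundle. Finally $e^{\pm\xi}y=y\pm\xi(y)+O(\abs\xi^2)$ in a chart, so $G$ is uniformly semiconcave there. Continuity in $t$ follows from convexity and $0\leq g\leq\Lambda t$.

$(ii)$ We work on a coordinate ball $\{\abs{z-z_0}\leq1\}$ on which $\phi-c\abs{z-z_0}^2$ is psh. For small $a$, let $l$ be the first order Taylor polynomial of $\delta_a\phi$ at $z_0$. Then $\abs{\delta_a\phi-l}\leq C\abs a^2\abs{z-z_0}^2$. Put $\eta=K\abs a^2$. The function
\[
\Phi'=(1-\eta)(\Phi+\delta_a\Phi-l)+\eta(\phi-c\abs{z-z_0}^2)-K\abs a^2t
\]
is psh, and
\[
\Phi'-\Phi=(1-\eta)(\delta_ag+\delta_a\phi-l)-\eta(g+c\abs{z-z_0}^2)-K\abs a^2t.
\]
By $(i)$, if $K$ is large this is $\leq0$ on the boundary of $\{\abs{z-z_0}<1,\ 0<t<1\}$. Gluing $\max(\Phi',\Phi)$ to $\Phi$ gives an element of $\phi+\cS$, so $\Phi'\leq\Phi$. At $z_0$ this says $(1-\eta)\delta_ag_t\leq K(\Lambda+1)\abs a^2t$.

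$(iii)$ The first inequality is convexity. For the second, fix $x_0$ and $t_0\leq1$. By $(ii)$ we have $g_{t_0}\geq g_{t_0}(x_0)-Ct_0\,d(x_0,\cdot)$. Choose a smooth function $f\geq c\,d(x_0,\cdot)^2$ with $f(x_0)=0$ and $dd^cf\leq\omega$, where $c$ does not depend on $x_0$. Put $\mu=g_{t_0}(x_0)/t_0-C^2t_0/4c$. Then $\mu t-f\leq g$ at $t=0$ and at $t=t_0$. By gluing, the inequality also holds in between. Hence $\mu\leq u(x_0)$.
\end{proof}

\section{Quantization of the tangent vector}

\subsection{Comparison of norms}

Put $\omega_t=dd^c\phi^t$, computed on $X$.

\begin{prop}\label{norms}
There is a constant $C$ such that for all large $k$, all $t\geq0$ and all $s\in H_k$,
\[
\int_X\abs s^2e^{-k\phi^t}\frac{\omega_t^n}{n!}\ \leq\ \norm{e^{-tA_k/2}s}^2\ \leq\ e^{Ct}\int_X\abs s^2e^{-k\phi^t}\frac{\omega^n}{n!}.
\]
\end{prop}
\begin{proof}
Put $s_\tau=e^{\tau A_k/2}s$ and $\Theta=\abs{s_\tau}^2e^{-k\Phi}$. Applying \eqref{sections} to the eigenvectors of $A_k$, we see that $\Theta$ is bounded. If $\Phi$ is replaced by a local psh smoothing $\Phi_\nu$, then $dd^c\Theta_\nu\geq-k\Theta_\nu\,dd^c\Phi_\nu$. Since $\Phi_\nu\to\Phi$ locally uniformly, the Bedford--Taylor convergence theorem gives
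\[
dd^c\big(\Theta\,(dd^c\Phi)^n\big)\geq-k\,\Theta\,(dd^c\Phi)^{n+1}=0.
\]
Pushing forward to the half-plane, we find that $\tau\mapsto\int_X\Theta\,\omega_t^n/n!$ is subharmonic. It is bounded and continuous up to $\Re\tau=0$. There it equals $\norm s^2$, because $e^{\tau A_k/2}$ is unitary. So it is at most $\norm s^2$ everywhere. Replacing $s$ by $e^{-tA_k/2}s$ gives the first inequality.

For the second, fix $m$ with $m\omega+\Ric\omega\geq0$ and put $\norm s_t^2=\int_X\abs s^2_{k\phi}e^{-(k-m)g_t}dV$. As $g_t\leq\Lambda t$, it is enough to show that $\norm{e^{-tA_k/2}s}^2\leq e^{Ct}\norm s^2_t$. We first prove this up to a factor depending on $k$.

On $U_j(t)$ we have $g_t\leq c_jt+C$, and monomials are orthogonal on polydiscs for the weight $\abs{z^{\beta_j}}^2$. So the Taylor coefficients $s_{j,\alpha}$ of $\pi_j^*s$ satisfy
\[
\abs{s_{j,\alpha}}^2\leq C_{k,\alpha}\,e^{t(kc_j+b_j\cdot\alpha+a)}\norm s_t^2,\qquad a=\max_j\,b_j\cdot(\beta_j+(1,\dots,1)).
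\]
Suppose that $s_{j,\alpha}=0$ for all $(j,\alpha)$ with $kc_j+b_j\cdot\alpha\leq\lambda_i+C_0$. Then $s=0$ or $w_k(s)>\lambda_i$, so $\inn{s,s_i}=0$. Thus the linear form $\inn{\cdot,s_i}$ on $H_k$ is a finite linear combination of these coefficients. It follows that
\begin{equation}\label{rough}
\norm{e^{-tA_k/2}s}^2=\sum_ie^{-t\lambda_i}\abs{\inn{s,s_i}}^2\leq C_k\,e^{(a+C_0)t}\norm s_t^2.
\end{equation}

Now $\norm\cdot_t$ is the canonical $L^2$-norm on the sections of $K_X\otimes(L^{\otimes k}\otimes K_X^{-1})$, for a continuous metric on the second factor with curvature $(k-m)dd^c\Phi+m\omega+\Ric\omega\geq0$. Berndtsson's theorem \cite{Bern09a,BP08} states that in this situation the logarithm of the dual norm of a holomorphic family of linear forms is subharmonic. We apply it to $\vartheta_\tau=\vartheta\circ e^{-\tau A_k/2}$, for $\vartheta\in H_k^*$. The subharmonic function $\log\norm{\vartheta_\tau}_t^2-(a+C_0)t$ is bounded above by \eqref{rough}, and has boundary value $\log\norm\vartheta^2$. So it is at most $\log\norm\vartheta^2$. As $\vartheta$ is arbitrary, \eqref{rough} holds with $C_k=1$.
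\end{proof}

\begin{rem}\label{PS}
By \eqref{sections}, $\phi_k^t\leq\phi^t+Ck^{-1}\log k$. The second inequality above and the Ohsawa--Takegoshi bound \cite[Lemma 4.1]{Bern09c} give $\phi_k^t\geq\phi^t-C(1+t)/k$. So $\phi^t$ is the limit of the Bergman rays, and it is the ray used in \cite{PS07,His16,Fin24}.
\end{rem}

\subsection{Proof of the main theorem}

The three terms in Proposition \ref{norms} agree at $t=0$, so we may compare their derivatives there. By Proposition \ref{regularity}, $g_t/t\to u$ uniformly. For smooth $f$ we therefore have
\[
\frac1t\int_Xf(\omega_t^n-\omega^n)=\int_X\frac{g_t}t\,dd^cf\wedge\sum_{j=0}^{n-1}\omega_t^j\wedge\omega^{n-1-j}\longrightarrow\int_Xu\,\Delta f\,\omega^n.
\]
Taking $f=\abs s^2_{k\phi}$, we obtain
\[
-\inn{T_k(ku-\Delta u)s,s}\leq-\inn{A_ks,s}\leq C\norm s^2-\inn{T_k(ku)s,s}.
\]
This is \eqref{pinch}.

Put $R_k=A_k-T_k(ku)+C$, so that $0\leq R_k\leq C-T_k(\Delta u)$. By \eqref{TYZ},
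\[
\Tr T_k(\Delta u)=\int_Xu\,\Delta\rho_k\,dV=O(k^{n-1}).
\]
Hence $\norm{R_k}_1\leq C$. Next, integrating the identity $\Delta\abs s^2_{k\phi}=\abs{\nabla s}^2_{k\phi}-nk\abs s^2_{k\phi}$ gives $\norm{\nabla s}^2=nk\norm s^2$. Since $u$ is Lipschitz,
\[
\abs{\inn{T_k(\Delta u)s,s}}\leq\norm{\partial u}_{L^\infty}\norm{\nabla s}\,\norm s\leq C\sqrt k\,\norm s^2.
\]
Hence $\norm{R_k}_\infty\leq C\sqrt k$. The inequality $\norm{R_k}_p\leq\norm{R_k}_1^{1/p}\norm{R_k}_\infty^{1-1/p}$ now gives the estimate of the first term in \eqref{rate}.

For the second term we have
\[
\dot\phi_k^0(x)=k^{-1}\inn{A_ke_x,e_x}=\cB_ku(x)+k^{-1}(\inn{R_ke_x,e_x}-C).
\]
The bounds on $R_k$ and Lemma \ref{berezin} give the cases $p=1$ and $p=\infty$. H\"older's inequality gives the others.

Finally, $Q_k(u)-A_k\geq0$, so its norm $\norm\cdot_1$ is its normalized trace. For a test configuration \eqref{TYZ} shows that this equals
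\[
k(\bar u-F_0)+\frac1{2V}\int_Xu(S-\bar S)dV+\frac12\DF(\cX,\cL)+O(k^{-1}).
\]
It is bounded, so $F_0=\bar u$, and \eqref{DF} follows. Optimality is Example \ref{sharp}. \qed

\subsection{Projection and the reduced norm}

We prove Theorem B. For $h\in\cV$ we have $\norm{Q_k(h)^0/k-T_k(h)}_\infty\leq C/k$. For bounded $f$, \eqref{TYZ} gives
\[
\frac1{N_k}\Tr T_k(f)T_k(h)=\frac1{N_k}\int_Xf\,(\cB_kh)\,\rho_k\,dV=\frac1V\int_Xfh\,dV+O(k^{-1}).
\]
Fix a basis $\{h_j\}$ of $\cV$. The normalized Gram matrix of the operators $Q_k(h_j)^0/k$ is then that of the $h_j$, up to $O(k^{-1})$. By \eqref{rate} with $p=1$, their pairings with $A_k/k$ are those of the $h_j$ with $u$, up to $O(k^{-1})$. Solving the linear system for the projection, we get
\[
\norm{P_k(A_k)/k-T_k(P(u))}_\infty\leq C/k,\qquad\norm{P_k^\bot(A_k)/k-T_k(P^\bot(u))}_1\leq C/k.
\]
All these operators are uniformly bounded, and $\chi$ is locally Lipschitz. By Lidskii's inequality, $\abs{\Tr\chi(B)-\Tr\chi(B')}\leq\mathrm{Lip}(\chi)\Tr\abs{B-B'}$ for Hermitian $B,B'$. So it remains to treat $T_k(f)$ for the semiconcave functions $f=P(u)$ and $f=P^\bot(u)$.

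We may assume that $\chi$ is convex. Jensen's inequality, applied to the vectors $e_x$ and to the eigenvectors of $T_k(f)$, gives the Berezin--Lieb inequalities
\[
\int_X\chi(\cB_kf)\,\rho_k\,dV\leq\Tr\chi(T_k(f))\leq\int_X\chi(f)\,\rho_k\,dV.
\]
By Lemma \ref{berezin} and \eqref{TYZ}, both sides divided by $N_k$ equal $V^{-1}\int\chi(f)dV+O(k^{-1})$. \qed

\subsection{Examples}

\begin{exam}[Deformation to the normal cone]\label{sharp}
Take $(\P^1,\cO(1))$ with the Fubini--Study metric and the moment map $\mu=\abs z^2/(1+\abs z^2)$. For rational $c\in(0,1)$, the weight $w_k=\min(\mathrm{ord}_0,ck)$ comes from the deformation to the normal cone of a point. The operator $A_k$ has eigenvalue $\min(i,ck)$ on $z^i$. Thus $\dot\phi_k^0$ is the expectation of $\min(I/k,c)$, where $I$ is binomial with parameters $(k,\mu)$, and $u=\min(\mu,c)$. The eigenvalue of $T_k(u)$ on $z^i$ is the expectation of $\min(J,c)$, where $J$ has the law $\mathrm{Beta}(i+1,k-i+1)$.

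Both $I/k$ and $J$ are asymptotically normal at the scale $k^{-1/2}$. Hence the eigenvalues of $A_k/k-T_k(u)$ with $\abs{i-ck}\leq\sqrt k$ are at least $c'k^{-1/2}$ for some $c'>0$. Likewise $u-\dot\phi_k^0\geq c'k^{-1/2}$ where $\abs{\mu-c}\leq k^{-1/2}$. So both terms in \eqref{rate} have exactly the stated order, for every $p$. At $\mu=c$ and $z=0$, the limit in Theorem C is the law of $\min(Z,0)$ with $Z$ a centered normal variable.

For the product configuration $w_k=\mathrm{ord}_0$ and $\cV=\R(\mu-\frac12)$, we have
\[
\frac{\Tr P_k(A_k)^2}{k^2N_k}=\frac1{12}+\frac1{6k}.
\]
So the remainder in Theorem B is optimal.
\end{exam}

\begin{exam}[General filtrations]\label{norate}
Let $\theta>0$ be concave and increasing with $\theta(k)=o(k)$. The constant weights $w_k\equiv-\theta(k)$ define a bounded multiplicative filtration with $u=0$. Here $A_k/k=-\theta(k)/k$ tends to zero as slowly as we like.
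\end{exam}

\section{Local distribution of the weights}

\subsection{Blow-up of the geodesic ray}

Choose a frame at $o$ with $\phi=\abs z^2+O(\abs z^3)$, and put
\[
G_k(z,t)=k\,g(z/\sqrt k,t/\sqrt k)-\sqrt k\,t\,u(o).
\]
By Proposition \ref{regularity}, $G_k$ is $Ct$-Lipschitz in $z$ and convex in $t$, with $\delta_aG_k\leq Ct\abs a^2/\sqrt k$. Moreover $t\ell_k\leq G_k\leq t\ell_k+Ct^2$, where $\ell_k(z)=\sqrt k(u(z/\sqrt k)-u(o))\to\ell(z)$. So every subsequence has a further subsequence converging locally uniformly on $\C^n\times[0,\infty)$. The limit $G$ has the following properties:
\begin{itemize}
\item[$(a)$] $G$ is concave in $z$;
\item[$(b)$] $t\ell\leq G\leq t\ell+Ct^2$;
\item[$(c)$] $\Psi=\abs z^2+G(z,\Re\tau)$ is psh and $(dd^c\Psi)^{n+1}=0$.
\end{itemize}

\begin{lem}\label{blowup}
After a unitary change of coordinates depending only on $\ell$, the functions $\ell$ and $G$ depend on $z$ only through $x=\Re z$. For all $x,y\in\R^n$,
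\begin{equation}\label{hopflax}
G(x,t)+2\abs{x-y}^2\geq t\ell(y).
\end{equation}
Equality holds if $\ell$ is differentiable at $y$ and $x=x_t(y):=y-\frac t4\nabla\ell(y)$.
\end{lem}
\begin{proof}
Let $z_0$ be a point where $\ell$ is differentiable. Write the differential as $p(z)=\Re\sum\bar p_jz_j$ with $p\in\C^n$. Then $\ell\leq p$ and $\ell(z_0)=p(z_0)$. Put $G_p=tp(z)+t^2\abs p^2/8$, and note that
\begin{equation}\label{model}
\abs z^2+G_p=\abs{z+\tau p/4}^2+\text{a pluriharmonic function}.
\end{equation}

We claim that $G\leq G_p$. The function $R\mapsto G(z+Rz_0,t)-Rt\ell(z_0)$ is concave, and bounded on $[0,\infty)$ by $(b)$. So it increases to a limit $G_\infty(z,t)\geq G(z,t)$. This limit satisfies $(a)$ and $(c)$, and $tp\leq G_\infty\leq tp+Ct^2$. A bounded concave function is constant, so $G_\infty=G_p+\kappa(t)$ with $\kappa=O(t^2)$. By \eqref{model} and $(c)$ the function $\kappa$ is affine. Hence $\kappa=0$, which proves the claim.

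By \eqref{model}, the function $f(\tau)=(G-G_p)(z_0-\tau p/4,\Re\tau)$ is subharmonic on the right half-plane. It is nonpositive, and $(b)$ gives $f(t)\geq-Ct^2$ for real $t$. Hopf's lemma forces $f\equiv0$. Divide by $\Re\tau$ and let $\Re\tau\to0$. We find that $\ell=p$ on the real line $z_0+\sqrt{-1}\R p$, and $p$ is constant on this line.

If $p'$ is the gradient of $\ell$ at another point, then $p'\geq\ell$ is bounded below on the line. So $\Im\sum\bar p'_jp_j=0$. The Hermitian product is therefore real on the real span of the gradients, and a unitary map takes this span into $\R^n$. As $\ell$ is the infimum of these linear forms, it depends only on $x$. By $(a)$ and $(b)$, so does $G$.

The function $\Gamma(x,t)=2\abs x^2+G(x,t)=\Psi+\Re\sum z_j^2$ is psh and depends only on real parts, so it is convex. By $(b)$ its gradient at $(y,0)$ is $(4y,\ell(y))$. The inequality \eqref{hopflax} says that $\Gamma$ lies above its tangent plane there. For $p=\nabla\ell(y)$ one computes $G_p(x_t(y),t)+2\abs{x_t(y)-y}^2=t\ell(y)$. Together with $G\leq G_p$, this gives the case of equality.
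\end{proof}

Lemma \ref{blowup} says that the Legendre transform of $\Gamma(\cdot,t)$ at $4y$ is $2\abs y^2-t\ell(y)$. So $G$ is determined by $\ell$, and the whole sequence $G_k$ converges. Moreover the measure $(dd^c\Psi_t)^n/(2^nn!)$ on $\C^n$ is the product of $(x_t)_*dy$ with Lebesgue measure in $\Im z$.

Let $\cF$ be the Fock space of entire functions with $\norm f^2=\int\abs f^2e^{-\abs z^2}<\infty$. For a suitable constant $c_n$, the Bargmann transform
\[
f(z)=c_n\,e^{-\sum z_j^2/2}\int_{\R^n}\hat f(y)\,e^{2y\cdot z-\abs y^2}dy
\]
is a unitary map $\hat f\mapsto f$ from $L^2(\R^n)$ onto $\cF$. Polynomials correspond to polynomials times $e^{-\abs y^2}$. Plancherel's theorem gives
\begin{equation}\label{plancherel}
\int_{\R^n}\abs f^2e^{-\abs z^2}\,d\Im z=(2/\pi)^{n/2}\int_{\R^n}\abs{\hat f(y)}^2e^{-2\abs{x-y}^2}dy.
\end{equation}
The two outer terms of Proposition \ref{norms} correspond in the limit to
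\[
I_t^-(f)=\int_{\C^n}\abs f^2e^{-\Psi_t}\frac{(dd^c\Psi_t)^n}{2^nn!},\qquad I_t^+(f)=\int_{\C^n}\abs f^2e^{-\Psi_t}.
\]

\begin{lem}\label{multipliers}
Put $I_t(f)=\int\abs{\hat f}^2e^{-t\ell}dy$. Then $I^-_t\geq c(1+t)^{-n}I_t$ and $I_t^+\leq C(1+t)^nI_t$.
\end{lem}
\begin{proof}
By \eqref{plancherel}, $I^\pm_t(f)=(2/\pi)^{n/2}\int\abs{\hat f}^2m^\pm\,dy$, where
\[
m^+(y)=\int e^{-2\abs{x-y}^2-G(x,t)}dx,\qquad m^-(y)=\int e^{-2\abs{x_t(y')-y}^2-G(x_t(y'),t)}dy'.
\]
By \eqref{hopflax} and $(b)$, the first integrand is at most $e^{-t\ell(y)}\min(1,e^{-2\abs{x-y}^2+Ct\abs{x-y}})$. This gives the upper bound. By the case of equality in \eqref{hopflax}, the exponent in the second integrand is
\[
-t\ell(y')+2\abs{x_t(y')-y'}^2-2\abs{x_t(y')-y}^2.
\]
Since $\abs{x_t(y')-y'}\leq Ct$, this is at least $-t\ell(y)-C$ when $\abs{y'-y}\leq(1+t)^{-1}$. This gives the lower bound.
\end{proof}

\subsection{Proof of Theorem C}

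For $s\in H_k$ put $\tilde s(z)=(2/k)^{n/2}s(z/\sqrt k)$. We say that a bounded sequence $s_k\in H_k$ converges \emph{weakly} to $f\in\cF$ if $\tilde s_k\to f$ locally uniformly. Every bounded sequence has a weakly convergent subsequence, and a weak limit satisfies $\norm f\leq\liminf\norm{s_k}$. We say that the convergence is \emph{strong} if also $\norm{s_k}\to\norm f$.

\begin{prop}\label{subspaces}
Let $\mu_k\to\mu$, and assume that $\{\ell=\mu\}$ has measure zero. Put $E_k=F^{ku(o)+\sqrt k\mu_k}H_k$ and $E=\{f\in\cF:\hat f=0\text{ on }\{\ell<\mu\}\}$. Then:
\begin{itemize}
\item[$(i)$] every weak limit of sections $s_k\in E_k$, along any subsequence, lies in $E$;
\item[$(ii)$] every $f\in E$ is a strong limit of sections $s_k\in E_k$.
\end{itemize}
\end{prop}
\begin{proof}
Put $A_k'=(A_k-ku(o))/\sqrt k$. We apply Proposition \ref{norms} at time $t/\sqrt k$.

$(i)$ Suppose $\norm{s_k}\leq1$. Then $\norm{e^{-tA_k'/2}s_k}^2\leq e^{-t\mu_k}$. The rescaled potentials converge locally uniformly to $\Psi_t$, so their Monge--Amp\`ere measures converge weakly. The first inequality of Proposition \ref{norms} therefore gives $I_t^-(f)\leq e^{-t\mu}$. By Lemma \ref{multipliers},
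\[
\int\abs{\hat f}^2e^{t(\mu-\ell)}dy\leq C(1+t)^n\quad\text{for all }t.
\]
Letting $t\to\infty$ shows that $f\in E$.

$(ii)$ First let $f$ be any polynomial. Multiply $(k/2)^{n/2}f(\sqrt kz)$ by a fixed cut-off function near $o$, and correct the result to a holomorphic section $s_k(f)$ by H\"ormander's estimate. The correction has norm $O(e^{-ck})$, and $s_k(f)\to f$ strongly. We have $G_k\geq-Ct\abs z$ on the chart and $G_k\geq-Ct\sqrt k$ on all of $X$. Dominated convergence and the second inequality of Proposition \ref{norms} give $\limsup\norm{e^{-tA'_k/2}s_k(f)}^2\leq I_t^+(f)$. Hence
\begin{equation}\label{distance}
\limsup_{k\to\infty}\operatorname{dist}(s_k(f),E_k)^2\leq e^{t\mu}I_t^+(f).
\end{equation}

Now let $\hat f$ have compact support in $\{\ell>\mu\}$. Such $f$ are dense in $E$. Given $\e>0$, Lemma \ref{multipliers} provides $t$ with $e^{t\mu}I_t^+(f)<\e^2$. Hermite functions are dense in $L^2(\R^n,e^{Ct\abs y}dy)$. So there is a polynomial $f'$ with $\norm{f-f'}<\e$ and $e^{t\mu}I_t^+(f')<\e^2$. By \eqref{distance}, the section $s_k(f')$ is within $\e$ of $E_k$ for large $k$. A diagonal argument finishes the proof.
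\end{proof}

The Bergman function of $E_k$ is $\rho_{E_k}=\sup\{\abs s^2_{k\phi}:s\in E_k,\ \norm s=1\}$. Part $(i)$ bounds its limit from above and part $(ii)$ from below, so
\[
\lim_{k\to\infty}\Big(\frac2k\Big)^n\rho_{E_k}\Big(\frac{z_k}{\sqrt k}\Big)=\sup_{f\in E,\ \norm f=1}\abs{f(z)}^2e^{-\abs z^2}=\pi^{-n}\Big(\frac2\pi\Big)^{n/2}\int_{\{\ell\geq\mu\}}e^{-2\abs{y-x}^2}dy.
\]
The last equality is the Cauchy--Schwarz inequality in the Bargmann transform. By \eqref{TYZ} we conclude that
\begin{equation}\label{limit}
\frac{\rho_{E_k}}{\rho_k}\Big(\frac{z_k}{\sqrt k}\Big)\longrightarrow\operatorname{Prob}\big(\ell(z+\gamma)\geq\mu\big).
\end{equation}
By homogeneity, $\{\ell=\mu\}$ has measure zero for every $\mu\neq0$. This proves Theorem C. \qed

\medskip
If $dV$ is replaced by another smooth volume form, the bounded sequences stay the same. The mass of a strongly convergent sequence concentrates at $o$, so its limit norm only changes by a constant factor. Hence \eqref{limit} holds for any smooth volume form.

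\subsection{Partial Bergman kernels}

We prove Theorem D. By continuity $u(o)=\lambda$. Let $\nu=(1,0,\dots,0)$ and $x_1=\Re z_1$. It is enough to show that $\ell(\nu)>0$. Indeed, the concave function $\ell$ then vanishes only on a null set. So the dilations of $D_\lambda$ converge to $\{\ell\geq0\}$, which must be $\{x_1\geq0\}$. Now \eqref{limit} with $\mu=0$ is the assertion.

\emph{Step 1: the envelopes.} Put $\psi_\mu=\inf_{t>0}(g_t-t\mu)$ and $\psi=\psi_\lambda$. By Kiselman's principle $\psi_\mu$ is $\omega$-psh. It is nonpositive and vanishes exactly on $D_\mu$. By the assumption and \eqref{sections}, $g_t\geq t\lambda'-C$ near $o$ for some $\lambda'>\lambda$. So near $o$, and for $\mu$ close to $\lambda$, the infimum may be restricted to $t\leq t_1$. It follows that
\begin{equation}\label{slope}
\psi_{\lambda+\e}\geq\psi-t_1\e\quad\text{near $o$, for small }\e>0.
\end{equation}
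By Proposition \ref{regularity} $(i)$ it also follows that $\psi$ is semiconcave near $o$. Being $\omega$-psh, it is $C^{1,1}$ there.

Suppose that $h\leq0$ is $\omega$-psh on $X$ and equals $\psi_\mu$ outside a small ball near $o$. Then $h\leq\psi_\mu+C$, so $h+t\mu\in\cS$, and hence $h\leq\psi_\mu$. In particular $(\omega+dd^c\psi)^n=0$ off $D_\lambda$ near $o$.

\emph{Step 2: the blow-up of $\psi$.} Let $\psi_*$ be a $C^1_{\mathrm{loc}}$ limit of $r^{-2}\psi(rz)$ along a sequence $r\to0$. It has bounded Hessian and vanishes on $\{x_1\geq0\}$, so $-Cx_1^2\leq\psi_*\leq0$. The function $\Psi_*=\abs z^2+\psi_*$ is psh. It is maximal on $\{x_1<0\}$, because the Monge--Amp\`ere measure of $\phi+\psi$ has bounded density and lives on $D_\lambda$.

Fix $z_0$ with $\Re z_{0,1}<0$, and a vector $a$ with $\Re a_1=0$. For large $R$ put $\eta=K\abs a^2/R^2$ and consider the psh function
\[
(1-\eta)(\Psi_*+\delta_a\psi_*)+\eta(\abs z^2-\abs{z-z_0}^2+KRx_1).
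\]
Its difference with $\Psi_*$ is $(1-\eta)\delta_a\psi_*+\eta(-\psi_*-\abs{z-z_0}^2+KRx_1)$. We have $\delta_a\psi_*\leq C\abs a^2$ everywhere and $\delta_a\psi_*=0$ on $\{x_1=0\}$. So for $K$ large, independent of $R$, the difference is $\leq0$ on the boundary of $\{x_1<0,\ \abs{z-z_0}<R\}$. By maximality it is $\leq0$ at $z_0$. Letting $R\to\infty$ gives $\delta_a\psi_*(z_0)\leq0$.

Thus $\psi_*$ is concave and bounded on each hyperplane $\{x_1=\mathrm{const}\}$, so it depends only on $x_1$. The Monge--Amp\`ere equation now gives $\psi_*=-2x_1^2$ for $x_1<0$. In particular $\partial_\nu\psi_*+\psi_*\geq0$ on the unit sphere.

\emph{Step 3: sliding.} Choose $c>0$ so that $\phi-2c\abs z^2$ is psh near $o$. By Step 2 we may fix an arbitrarily small $r$ such that
\[
r^{-1}\partial_\nu\psi+r^{-2}\psi\geq-c/4\quad\text{on }\{\abs z=r\}.
\]
For small $\alpha>0$ put $a=\alpha\nu$ and $\eta=\alpha/r$. Let $l$ be the first order Taylor polynomial of $\phi(z-a)-\phi(z)$ at $z=a$. The remainder is at most $C\alpha\abs{z-a}^2$, which is at most $c\eta\abs{z-a}^2$ if $r$ was chosen small enough. On $\{\abs z\leq r\}$ define
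\[
h(z)=(1-\eta)\big(\psi(z-a)+\phi(z-a)-\phi(z)-l(z)\big)-2c\eta\abs{z-a}^2.
\]
This function is $\omega$-psh, it satisfies $h(a)=0$, and
\[
h(z)\leq(1-\eta)\psi(z-a)-c\eta\abs{z-a}^2\leq0.
\]
On $\{\abs z=r\}$ and for small $\alpha$ we get
\[
h-\psi\leq-\alpha r\,(r^{-1}\partial_\nu\psi+r^{-2}\psi+c)+O(\alpha^2)\leq-\alpha rc/2.
\]
Put $\e=\alpha rc/4t_1$. By \eqref{slope}, $h<\psi_{\lambda+\e}$ on the sphere. Gluing $\max(h,\psi_{\lambda+\e})$ to $\psi_{\lambda+\e}$ and using Step 1, we obtain $h\leq\psi_{\lambda+\e}$ in the ball. Hence $\psi_{\lambda+\e}(a)=0$, that is, $u(\alpha\nu)\geq\lambda+\alpha rc/4t_1$. Therefore $\ell(\nu)>0$. \qed

\medskip
The rescaled reproducing kernels are locally bounded and holomorphic in $(z,\bar w)$. So Theorem D also gives their limit off the diagonal. Up to normalization, it is
\[
\tfrac12\,e^{z\cdot\bar w}\erfc\big(-(z_1+\bar w_1)/\sqrt2\big).
\]

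\begin{exam}[Polynomial Bergman kernels]\label{poly}
Let $q\in C^\infty(\C^n)$ be strictly psh, with $q\geq(1+\delta)\log\abs z^2$ near infinity. Let $\check q$ be the largest psh minorant of $q$ with $\check q\leq\log(1+\abs z^2)+O(1)$. The compact set $\Sigma=\{q=\check q\}$ agrees with the droplet up to a null set. Choose a ball $B$ with $q\geq\check q+1$ outside $B$.

For $m$ large, glue $q$ to $m\log(1+\abs z^2)-C$ by a regularized maximum. This gives a smooth positively curved metric $\phi$ on $\cO_{\P^n}(m)$ with $\phi=q$ on $B$ and $\phi\geq\check q+1$ outside $B$. Filter by the order of vanishing along the hyperplane at infinity, and put $\lambda=m-1$. Then $F^{k\lambda}H_k$ is the space of polynomials of degree at most $k$. By the definition of $\cS$, the function $\psi_\lambda$ is the largest nonpositive $\omega$-psh function with Lelong number at least $\lambda$ along the hyperplane. So $\phi+\psi_\lambda=\check q$ and $D_\lambda=\Sigma$. The constant polynomial provides the section required in Theorem D.

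A polynomial $f$ of degree at most $k$ satisfies $\abs f^2\leq Ck^ne^{k\check q}\int_B\abs f^2e^{-kq}$. So the complement of $B$ carries an exponentially small fraction of its mass, for either of the weights $q$ and $\phi$. Now apply Theorem D with a volume form equal to Lebesgue measure on $B$. We conclude that the polynomial Bergman kernel of $L^2(\C^n,e^{-kq})$ has the error-function limit above at every regular edge point of the droplet. Here the coordinates are normalized so that the complex Hessian of $q$ at that point is the identity. This is the edge universality predicted in \cite{Mol26}, for $C^\infty$ potentials. The conjecture is stated there for $C^2$ potentials, which our argument does not cover.
\end{exam}

\end{document}
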